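\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ldim}{\operatorname{Ldim}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\yes}{\mathsf{Yes}}
\newcommand{\Sweep}{\mathsf{Sweep}}

\title{Differentially Private Query Release for Littlestone Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many records are needed to answer every counting query in a class $Q$ with
approximate differential privacy? At constant accuracy the answer is $\sqrt v$,
where $v$ is the dual VC dimension, up to factors polylogarithmic in $|Q|$.
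Removing the dependence on $|Q|$ is a question of [Vadhan, 2017]. For infinite
classes, the known upper bounds grow with the dual Littlestone dimension and can
exceed $\sqrt v$ by a factor exponential in the Littlestone dimension $d$.

We reduce this factor to $d^{3/2}$, up to logarithms. With
$\tilde O(d^{3/2}\sqrt v/(\eps\alpha))$ records, our algorithm privately replaces
$Q$ by a small finite subfamily that approximates every query within $\alpha$.
Every class needs $\Omega(\sqrt v/(\eps\alpha))$ records. So at every small
accuracy, a class is at most $\tilde O(d^{3/2})$ times harder than its hardest
small subfamily. The algorithm refines a partition of the queries under a falling
threshold, and a form of the sparse vector technique charges each record only for
the refinement questions to which it answers $\yes$.
\end{abstract}

\section{Introduction}

A class $Q$ of subsets of a domain\footnote{The domain is finite or countable,
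which avoids questions of measurability. No bound depends on its size.} $X$ defines
a family of \emph{counting queries}. On a dataset $S=(x_1,\dots,x_n)$, the query
$q\in Q$ asks for the fraction $q(S)$ of records that lie in $q$. Publishing all of
these fractions with additive error $\alpha$ is called \emph{query release} or
\emph{sanitization}, and it is one of the central problems of differential
privacy~\cite{BLR08,DRV10,HR10,NTZ13,BUV14,BBNS19}. Throughout, two datasets are
neighbors if they differ in one record. We write $w$, $d$ and $v$ for the VC
dimension, the Littlestone dimension and the dual VC dimension of $Q$. They satisfy
$w\le d\le\log_2|Q|$, $v\le\log_2|X|$ and $v<2^{w+1}$~\cite{Ass83}.

The problem is well understood when $Q$ is finite and not too large. Private
multiplicative weights needs about $\sqrt{\log|X|}\,\log|Q|/(\eps\alpha^2)$
records~\cite{HR10}, which is optimal in the worst case~\cite{BUV14}. The queries
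distinguish at most $(|Q|+1)^v$ kinds of points, so $\log|X|$ may be replaced by
$O(v\log|Q|)$. In the other direction, fingerprinting arguments show that about
$\sqrt v$ records are necessary. At constant accuracy, $\sqrt v$ is therefore the
right answer for every class, up to a factor polylogarithmic in $|Q|$. The geometric
characterizations of~\cite{NTZ13,BBNS19} lose such a factor as well.
Vadhan~\cite[Open Problems 5.24 and 5.25]{Vad17} asked for characterizations with
small approximation factors, and Ghazi, Golowich, Kumar and
Manurangsi~\cite{GGKM21} highlighted the problem of removing $\log|Q|$ from them.

For infinite classes these bounds say nothing, and much less is known. Release is
possible exactly when $d$ is finite~\cite{BNSV15,ALMM19,BLM20,GGKM21}. The upper
bound of~\cite{BLM20,GGKM21} reduces release to private learning, and it is
polynomial in $d$ and in the \emph{dual Littlestone dimension} $d^*$. Better private
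learners~\cite{Lyu25,MY26} lower the cost of the learning step, but they leave the
dependence on $d^*$, which counts the rounds of the reduction. This dependence is
expensive, because $d^*$ can be exponential in $d$ even when $v=1$.\footnote{Let $X$
be the leaves of a complete binary tree of height $h$, and let $Q$ consist of the
leaf sets of its subtrees. Then $v=1$, $d=O(\log h)$ and $d^*\ge h$. See~\cite{HL26}
for recent work on how $d$ and $d^*$ compare.} Bassily, Cheu, Moran, Nikolov, Ullman
and Wu~\cite{BCM20} obtain a bound of $\tilde O(w^{3/2}\sqrt v/(\eps\alpha^2))$ that
is free of both $|Q|$ and $d^*$, but they assume an additional sample of
\emph{public} data. This leaves the question of whether, with no public data, the
factor polylogarithmic in $|Q|$ can be replaced by one polynomial in $d$.

We show that it can. Our main result privately reduces an arbitrary class to a finite
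one. Here and below, $\ell=\log(2ndv/(\alpha\delta\beta))$, and $C$ is a sufficiently
large absolute constant.

\begin{theorem}\label{thm:main}
Let $\alpha,\beta,\delta\in(0,1)$ and $\eps\in(0,1]$, and let $Q$ have $d,v\ge1$. If
\[
  n\ \ge\ C\,\frac{d^{3/2}\sqrt v}{\eps\alpha}\,\ell^{6},
\]
then there is an $(\eps,\delta)$-DP algorithm that outputs a subfamily
$Q'\subseteq Q$ with $|Q'|\le(Cd\ell^5/\alpha)^w$ and a map $\pi\colon Q\to Q'$. For
every dataset of $n$ records, with probability at least $1-\beta$, every $q\in Q$
disagrees with $\pi(q)$ on at most $\alpha n$ records.
\end{theorem}

Any mechanism for finite families can now be run on $Q'$. Private multiplicative
weights gives the bound of~\cite{BCM20} without public data, plus one term that is
linear in $1/\alpha$.

\begin{corollary}\label{cor:release}
There is an $(\eps,\delta)$-DP algorithm that, with probability at least $1-\beta$,
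answers all queries in $Q$ with error at most $\alpha$, provided that
\[
  n\ \ge\ C'\,\frac{\sqrt v}{\eps}
  \left(\frac{d^{3/2}}{\alpha}+\frac{w^{3/2}}{\alpha^2}\right)\ell^6
\]
for an absolute constant $C'$.
\end{corollary}

We complement this with the observation that \emph{every} class needs
$\Omega(\sqrt v/(\eps\alpha))$ records (Theorem~\ref{thm:lower}), which follows from
known fingerprinting arguments. Hence at constant accuracy the sample complexity of
every class is $\sqrt v$ up to a factor $d^{3/2}\ell^{6}$. At smaller $\alpha$, the
same factor separates a class from its hardest subfamily of the size given in
Theorem~\ref{thm:main} (Corollary~\ref{cor:transfer}). Some dependence on $d$ is
unavoidable: thresholds on $\mathbb N$ have $w=v=1$ and cannot be released at
all~\cite{BNSV15}.

The plan of our algorithm resembles the work of Aamand, Chen, Dalirrooyfard,
Mitrovi\'c, Silwal and Xu~\cite{ACD26} on private min cut values. They lower a
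threshold, update a partition of the vertices after each $\yes$ answer of the sparse
vector technique (SVT), and bound the number of such answers combinatorially. The
error then scales with the square root of that number. We lower a threshold on the
disagreement between queries and maintain a partition of $Q$. A rank potential bounds
the number of refinements at each threshold by $\tilde O(d)$, and each record is
charged for $\tilde O(dv)$ answers of $\yes$. The square root of this count, times a
cost of $\tilde O(d)$ for selecting a pair of queries, gives $d^{3/2}\sqrt v$.

Several ingredients are borrowed. Charging records individually and retiring
them is due to Kaplan, Mansour and Stemmer~\cite{KMS21}; see also~\cite{CL23}.
Sampling queries from a data-dependent distribution goes back to~\cite{DRV10}, and
halving the total weight of an exponential mechanism appears
in~\cite{AFKT23,Lyu25}. Covering a class by its traces on a net is the method
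of~\cite{BCM20}. Our treatment of infinite classes builds on the irreducible classes
of~\cite{GGKM21,Lyu25}. It is closest to the rank-based private learner of Moran and
Yan~\cite{MY26}, whose nearly linear sample complexity we do not claim as ours. A
learner used as a black box returns only \emph{some} bad query, and that is why $d^*$
rounds were needed. We instead draw \emph{random} bad queries from a distribution
that is stable across rounds, so that the dual VC dimension suffices.

\paragraph{Open Problems.}
We do not determine the exponent of $d$. The finite examples of~\cite{BUV14} show
that a general bound proportional to $\sqrt v$ must be at least nearly linear in $d$,
so the exponent lies between $1$ and $3/2$. Nor is our characterization tight for
each individual class, since classes such as finite thresholds need far fewer than
$d$ records. A characterization within constant factors must use other parameters;
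see~\cite{ST26} for lower bounds on private learning at constant VC dimension.
Finally, our algorithm is information-theoretic, and we make no claim about its
running time.

\section{Preliminaries}

We identify a subset of $X$ with its indicator function. For a set $f$, let $|f|_S$
be the number of records of $S$ that lie in $f$, so that $f(S)=|f|_S/n$. For a set
$U$ of points, $S\cup U$ denotes the set of points that occur in $S$ or in $U$. We
say that $U$ \emph{hits} $f$ if $f\cap U\ne\emptyset$, and that $f$ \emph{misses} $U$
otherwise.

\begin{definition}[Differential Privacy]
An algorithm $\mathcal A$ is $(\eps,\delta)$-DP if
$\Pr[\mathcal A(S)\in E]\le e^{\eps}\Pr[\mathcal A(S')\in E]+\delta$ for all
neighboring datasets $S,S'$ and all events $E$.
\end{definition}

\begin{definition}[Dimensions]
Let $F$ be a class of subsets of $X$. Its \emph{VC dimension} is the largest size of
a set on which $F$ has all possible traces. Its \emph{dual VC dimension} is the
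largest $m$ for which some $m$ members of $F$ cut $X$ into $2^m$ nonempty cells. A
\emph{decision tree} is a binary tree whose internal nodes ask whether a given point
belongs to the input set. The \emph{Littlestone dimension} $\Ldim(F)$ is the largest
depth of a complete decision tree in which every leaf is reached by a member of $F$.
We put $\Ldim(\emptyset)=-1$.
\end{definition}

Write $\binom{m}{\le j}=\sum_{i\le j}\binom mi$. This is at most $(m+1)^j$, and at
most $(em/j)^j$ when $m\ge j\ge1$. By the Sauer--Shelah lemma, a class of VC
dimension $w$ has at most $\binom m{\le w}$ traces on $m$ points. Likewise, $m$
members of a class of dual VC dimension $v$ cut $X$ into at most $\binom m{\le v}$
cells. We use three further published results.

\begin{fact}[\cite{BPS09}]\label{fact:experts}
If $\Ldim(F)\le d$, then for every $s$ there are at most $\binom s{\le d}$ rules, each
mapping finite sequences of points to bits, with the following property. For every
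$f\in F$ and every sequence $y_1,\dots,y_s$, some rule maps $(y_1,\dots,y_t)$ to
$f(y_t)$ for all $t\le s$.
\end{fact}

Each rule follows a single path in a decision tree. So the members of $F$ reach at
most $(s+1)^d$ leaves of any decision tree of depth at most $s$.

\begin{fact}[\cite{VC71}]\label{fact:vc}
Suppose that a family of events has at most $\Pi$ traces on any $2m$ outcomes, and
that $m\ge2/t^2$. Draw $m$ independent outcomes from any distribution. The
probability that the empirical frequency of some event in the family differs from its
probability by more than $t$ is at most $4\Pi e^{-mt^2/8}$.
\end{fact}

\begin{fact}[\cite{HR10}, in the form of {\cite[Section 4.2]{DR14}}]\label{fact:pmw}
A finite class $Q$ over a finite domain $X$ can be released with $(\eps,\delta)$-DP,
error $\alpha$ and failure probability $\beta$ whenever $n$ exceeds an absolute
constant times
\[
  \frac{\sqrt{\log|X|\,\log(2/\delta)}}{\eps\alpha^2}\,
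  \log\frac{2|Q|\log(2|X|)}{\alpha\beta}.
\]
\end{fact}

\paragraph{Paying only for $\yes$ outcomes.}
Our algorithm makes a long sequence of random draws, and each record influences only
some of the possible outcomes. We call those outcomes $\yes$ for that record. As in
the usual SVT, the privacy loss depends on the square root of the number of $\yes$
outcomes and not on the length of the sequence.

\begin{theorem}[SVT for sampling]\label{thm:svt}
Let $\mathcal P$ and $\mathcal P'$ be two processes that each produce a sequence of
outcomes of the same fixed length from a countable set. Let $P_h$ and $P'_h$ be their
distributions for the next outcome after a history $h$. Suppose that for every $h$
there are a set $\yes(h)$ of outcomes and a function $\xi_h$ such that
\[
  P_h(\omega)\ \propto\ e^{\xi_h(\omega)}P'_h(\omega),\qquad
  |\xi_h|\le\eta,\qquad \xi_h=0\ \text{ outside }\yes(h).
\]
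Suppose also that every sequence has at most $c$ outcomes that lie in the $\yes$ set
of their history. If $L\ge1$, $c\ge4L$, $\eps_0\in(0,1]$ and
$\eta\le\eps_0/(3\sqrt{cL})$, then
$\mathcal P(E)\le e^{\eps_0}\mathcal P'(E)+e^{-L}$ for every event $E$. The same holds
with the two processes exchanged.
\end{theorem}

Statements of this kind appear in~\cite{KMS21,CL23}. Appendix~\ref{sec:svt} has a
short proof of this version.

\section{Algorithm for DP Query Release}

This section proves Theorem~\ref{thm:main}. A finite set $U$ of points partitions $Q$
according to the traces $q\cap U$. Two queries lie in the same part exactly when
their symmetric difference misses $U$. It is therefore enough to find a set $U$ that
hits every symmetric difference containing many records. The points of $U$ need not
be records.

\begin{theorem}\label{thm:net}
Let $F$ be a class that contains $\emptyset$, has Littlestone dimension at most
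$d\ge1$, and has dual VC dimension at most $v\ge1$. If $n$ is at least a sufficiently
large constant times $d^{3/2}\sqrt v\,\ell^{6}/(\eps\alpha)$, then there is an
$(\eps,\delta)$-DP algorithm that outputs a set $U\subseteq X$ of size
$O(d\ell^5/\alpha)$. With probability at least $1-\beta$, every $f\in F$ that misses
$U$ has $|f|_S\le\alpha n$.
\end{theorem}

Fix such a class $F$. We will repeatedly use the following observation.

\begin{observation}\label{obs:hit}
Consider fewer than $e^a$ sets, each of which contains at least a fraction $p$ of a
given finite multiset of points. Then some $\lceil a/p\rceil$ points hit all of them.
\end{observation}
\begin{proof}
That many independent random points of the multiset miss a given set with probability
at most $e^{-a}$. Take a union bound.
\end{proof}

If $F$ were finite, we would sample from it with the exponential mechanism. The next
lemma supplies a finite weighted substitute for $F$. The substitute depends on the
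data, but only through a negligible part of its weight. We prove the lemma at the end
of the section.

Let $F[f,A]=\{g\in F: g\cap A=f\cap A\}$. A set $f\subseteq X$ is
\emph{$N$-consistent} if $F[f,A]\neq\emptyset$ whenever $|A|\le N$. A \emph{token} is
a pair $(r,f)$ with $r\in\{0,\dots,d\}$ and $f\subseteq X$. Given a number $\Lambda$,
a finite set $K$ of tokens and a function $\phi\ge0$ on subsets of $X$, write
\[
  W_\phi(K)=\sum_{(r,f)\in K}\Lambda^r\phi(f).
\]

\begin{lemma}\label{lem:proxy}
Let $N\ge1$ be an integer, let $\gamma\in(0,1)$, and put
$\Lambda=(N+d(N+d)+1)(2+1/\gamma)$. To every $A\subseteq X$ with $|A|\le N$ one can
assign a finite set $K(A)$ of tokens so that the following hold.
\begin{enumerate}
\item[(a)] $\sum_{(r,f)\in K(A)}\Lambda^r\le2\Lambda^d$.
\item[(b)] The set $f$ of every token is $N$-consistent, and every member of $F$ has
the same trace on $A$ as some token of $K(A)$.
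\item[(c)] If $\phi(f)$ depends only on $f\cap A$, then
$W_\phi(K(A')\setminus K(A))\le\gamma\,W_\phi(K(A))$ for every $A'$ with $|A'|\le N$.
\end{enumerate}
\end{lemma}

The sets of the tokens may lie outside $F$, but they inherit its dual VC dimension up
to a constant factor.

\begin{lemma}\label{lem:dual}
If $N\ge40dv^2$, then the class of $N$-consistent sets has dual VC dimension at most
$2v+1$.
\end{lemma}
\begin{proof}
Let $m=2v+2$, and suppose that $N$-consistent sets $f_1,\dots,f_m$ cut $X$ into $2^m$
cells. Let $Y$ contain one point from each cell. For fixed $i$, the sets
$g\triangle f_i$ with $g\in F$ have at most $(2^m+1)^d<e^{d(m+1)}$ traces on $Y$. By
Observation~\ref{obs:hit}, some set $A_i$ of at most $2dm(m+1)\le N$ points hits all
of these sets that contain at least a fraction $1/(2m)$ of $Y$. Choose
$g_i\in F[f_i,A_i]$. Then $g_i\triangle f_i$ misses $A_i$, so it contains less than a
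fraction $1/(2m)$ of $Y$. On more than half of $Y$, every $g_i$ agrees with its
$f_i$. Hence $g_1,\dots,g_m$ cut $X$ into more than $2^{m-1}>\binom m{\le v}$ cells, a
contradiction.
\end{proof}

We now fix the parameters. Let $L=\lceil C_0\ell\rceil$ for a large absolute constant
$C_0$, and put
\begin{gather*}
  R=50dL,\qquad \tau=150000\,dvL^4,\qquad c=L^2\tau,\qquad
  \eta=\frac{\eps}{6\sqrt{cL}},\\
  M=\frac{75000\,dvL^6}{\alpha},\qquad \gamma=\frac{\delta}{100M},\qquad
  N=n+\left\lceil\frac{300dL^5}{\alpha}\right\rceil+40dv^2 .
\end{gather*}
Let $\Lambda$ and $K(\cdot)$ be given by Lemma~\ref{lem:proxy}. The numbers $M$, $N$
and $\Lambda$ are bounded by fixed polynomials in $n,d,v,L,1/\alpha$ and $1/\delta$.
We can therefore choose $C_0$ so that
\begin{equation}\label{eq:L}
  e^L>\max\{\Lambda,\ 2M+1,\ 3M/\beta,\ 100/\delta\}
  \qquad\text{and}\qquad L\ge\log_2(2L/\alpha)+2 .
\end{equation}
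The assumption on $n$ in Theorem~\ref{thm:net} is used only through
\begin{equation}\label{eq:n}
  \eta\cdot\frac{\alpha n}{2L}\ \ge\ 6dL .
\end{equation}

The algorithm maintains a set $U$, which starts empty and only grows. Its basic step
is a procedure $\Sweep(V,n_0,\theta)$. Here $V\subseteq X$ is a region, $n_0$ is a
presumed bound on $|V|_S$, and $\theta\le n_0$ is a threshold. The procedure keeps a
counter for every point of $X$, initially zero. A point is \emph{active} if it lies
in $V$ and its counter is below $\tau$. With $V_{\rm act}$ the current set of active
points, define
\[
  \operatorname{score}(f)=\min\{\theta,\ |f\cap V_{\rm act}|_S\},\qquad
  \phi(f)=e^{\eta\operatorname{score}(f)}\cdot\mathbf 1[f\text{ misses }U],\qquad
  Z=W_\phi(K(S\cup U)).
\]
To \emph{draw} is to sample a token $(r,f)\in K(S\cup U)$ with probability
$\Lambda^r\phi(f)/Z$, and then to increment the counter of every point of $f$. We have
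$Z>0$ by Lemma~\ref{lem:proxy}(b), since $\emptyset\in F$.

Let $u=\lceil2Ln_0/\theta\rceil$ and $m=250vLu$. The procedure runs $R$
\emph{phases}. In each phase it draws $m$ times. If some set of at most $u$ points of
$X$ hits all $m$ drawn sets, it then adds the first such set, in a fixed enumeration,
to $U$. After the last phase it returns the set of \emph{retired} points, namely the
points of $V$ that are no longer active.

The full algorithm lowers the threshold geometrically. At each threshold it sweeps
the retired points again until few records remain among them.
\begin{enumerate}
\item For $i=0,1,\dots,\lceil\log_2(1/\alpha)\rceil-1$, run \emph{stage} $i$:
  \begin{enumerate}
  \item Set $\theta=n/(2^{i+1}L)$ and $V_0=X$.
  \item For $j=0,1,\dots$, as long as $n/2^j\ge\theta$, set
        $V_{j+1}=\Sweep(V_j,n/2^j,\theta)$.
  \end{enumerate}
\item Output $U$.
\end{enumerate}

Every threshold satisfies $\theta\ge\alpha n/(2L)$. By~\eqref{eq:L}, there are at most
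$L$ stages and at most $L-1$ calls in each. In every call,
$u\le3Ln_0/\theta\le6L^2/\alpha$. So, whatever the data, the algorithm makes at most
$M$ draws and $|U|\le L^2R\cdot6L^2/\alpha=300dL^5/\alpha$. In particular
$|S\cup U|\le N$ at all times.

\begin{lemma}\label{lem:privacy}
The algorithm is $(\eps,\delta)$-DP.
\end{lemma}
\begin{proof}
We show that the whole sequence of drawn tokens is private. The set $U$, the counters
and the regions are functions of this sequence. Let $S$ and $S'$ consist of a common
part $S^\circ$ together with a record $z$ and a record $z'$, respectively. Let
$\mathcal P$ and $\mathcal P'$ be the runs on $S$ and $S'$. Let $\phi^\circ$ be the
function $\phi$ computed from $S^\circ$. Define two hybrid runs $\mathcal H$ and
$\mathcal H'$ that use $\phi^\circ$ and draw from $K(S\cup U)$ and $K(S'\cup U)$,
respectively.

First compare $\mathcal P$ with $\mathcal H$. After a common history they draw from
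the same tokens, and their weights differ by a factor $e^{\xi}$ with
$0\le\xi\le\eta$. Call a token $(r,f)$ a $\yes$ if $z$ is active and $z\in f$. For all
other tokens, $\xi=0$. Every $\yes$ increments the counter of $z$, so there are at
most $\tau$ of them in a call and at most $c$ overall. Theorem~\ref{thm:svt} applies
with $\eps_0=\eps/2$. It applies in the same way to $\mathcal P'$ and $\mathcal H'$.

Next compare $\mathcal H$ with $\mathcal H'$ after a common history. Put
$K=K(S\cup U)$ and $K'=K(S'\cup U)$. Suppose without loss of generality that
$W_{\phi^\circ}(K)\ge W_{\phi^\circ}(K')$. The total variation distance between the
two draws is then $W_{\phi^\circ}(K\setminus K')/W_{\phi^\circ}(K)$. This is at most
$\gamma$ by Lemma~\ref{lem:proxy}(c), because $\phi^\circ(f)$ depends only on the trace
of $f$ on $S'\cup U$. So $\mathcal H$ and $\mathcal H'$ are within distance $M\gamma$.
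For every event $E$,
\[
  \mathcal P(E)\le e^{\eps/2}\bigl(e^{\eps/2}\mathcal P'(E)+e^{-L}+M\gamma\bigr)+e^{-L}
  \le e^\eps\mathcal P'(E)+\delta.\qedhere
\]
\end{proof}

We turn to accuracy. A call is \emph{finished} at a given moment if every $f\in F$
that misses $U$ has $|f\cap V_{\rm act}|_S<\theta$. During a call $U$ grows and
$V_{\rm act}$ shrinks, so a finished call stays finished and $\phi$ decreases
pointwise. By parts (a) and (b) of Lemma~\ref{lem:proxy},
\begin{equation}\label{eq:Z}
  Z\le2\Lambda^de^{\eta\theta}\ \text{ always},\qquad\text{and}\qquad
  Z\ge e^{\eta\theta}\ \text{ while the call is unfinished}.
\end{equation}
The next lemma shows that each phase shrinks $Z$ by a constant factor. This is what
bounds the number of refinements.

\begin{lemma}\label{lem:phase}
Condition on any history up to the start of a phase in a call with $|V|_S\le n_0$.
With probability at least $1-3me^{-L}$, either the call is finished at the end of the
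phase, or the phase multiplies $Z$ by at most $0.96$.
\end{lemma}
\begin{proof}
Let $K$ be the set $K(S\cup U)$ at the start of the phase. All $m$ draws are made from
$K$. Let $\phi_t$, $Z_t$ and $P_t$ be the function $\phi$, the total weight and the
distribution on $K$ after $t$ draws. We rule out three bad events.

The first is that some draw made while the call is unfinished has score below
$\theta/2$. By~\eqref{eq:Z}, \eqref{eq:L} and~\eqref{eq:n}, each draw does so with
probability at most $2\Lambda^de^{-\eta\theta/2}\le2e^{dL-3dL}\le e^{-L}$.

The draws are not identically distributed, because points retire. However,
$\phi_t\le\phi_0$, so $P_t$ is within total variation distance $1-Z_t/Z_0$ of $P_0$.
Given the past, couple the next draw optimally with a \emph{reference draw} from
$P_0$. The $m$ reference draws are then independent with law $P_0$. The second bad
event is that more than $m/10$ of the draws made while $Z_t\ge0.95Z_0$ differ from
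their reference draws. This count is stochastically dominated by a binomial variable
with parameters $m$ and $0.05$. By Hoeffding's inequality, the event has probability
at most $e^{-m/200}\le e^{-L}$.

The third bad event is that some set of at most $u$ points hits at least $0.9m$ of the
reference draws, yet hits a draw from $P_0$ with probability less than $1/2$. By
Lemma~\ref{lem:dual}, any $2m$ tokens cut $X$ into at most $(2m+1)^{3v}$ cells. So the
events of being hit by a given nonempty set of at most $u$ points have at most
$(2m+1)^{3vu}\le e^{3vuL}$ traces on these tokens. By Fact~\ref{fact:vc} with $t=0.4$,
the third event has probability at most $4e^{3vuL-m/50}=4e^{-2vuL}\le e^{-L}$.

The three events have total probability at most $(m+2)e^{-L}\le3me^{-L}$. Suppose that
none of them occurs and that the call is unfinished at the end of the phase. Let
$U^+$, $\phi^+$ and $Z^+$ be the values at that moment. Since $\phi^+\le\phi_0$,
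Lemma~\ref{lem:proxy}(c) gives
\[
  Z^+\le W_{\phi^+}(K)+W_{\phi_0}\bigl(K(S\cup U^+)\setminus K\bigr)
     \le W_{\phi^+}(K)+0.01Z_0 .
\]
If $Z_m<0.95Z_0$, then $W_{\phi^+}(K)\le Z_m<0.95Z_0$ and we are done. Otherwise
$Z_t\ge0.95Z_0$ for all $t\le m$. Each of the $m<e^L$ drawn sets contains at least
$\theta/2$ of the at most $n_0$ records in $V$. By Observation~\ref{obs:hit}, some $u$
points hit all of them, so the procedure adds a hitting set to $U$. That set hits at
least $0.9m$ reference draws, and therefore at least half of $P_0$. Hence
$W_{\phi^+}(K)\le Z_0/2$.
\end{proof}

It remains to check that the cap on the counters does not retire too many records.

\begin{lemma}\label{lem:retire}
Suppose that, when a call starts, every $f\in F$ that misses $U$ has
$|f|_S\le2L\theta$. Then the returned set contains at most $n_0/2$ records.
\end{lemma}
\begin{proof}
A drawn set misses $U$ and is $N$-consistent. It therefore agrees on $S\cup U$ with a
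member of $F$ that misses $U$, and so it contains at most $2L\theta$ records. The call
makes $Rm\le37500\,dvL^3n_0/\theta$ draws. Thus the counters of the records sum to at
most $75000\,dvL^4n_0=\tau n_0/2$. Each retired record contributes at least $\tau$ to
this sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
Privacy is Lemma~\ref{lem:privacy}, and we have already bounded $|U|$. With
probability at least $1-3Me^{-L}\ge1-\beta$, the conclusion of Lemma~\ref{lem:phase}
holds in every phase of every call with $|V|_S\le n_0$. Assume this. Since
$0.96^R\cdot2\Lambda^d<1$, the bounds~\eqref{eq:Z} show that each such call ends
finished.

We claim that at the start of stage $i$, every $f\in F$ that misses $U$ has
$|f|_S\le n/2^i$. This is trivial for $i=0$. Assume it for stage $i$, where
$n/2^i=2L\theta$, and let $J\le L-1$ be the number of calls in that stage. By
Lemma~\ref{lem:retire} and induction on $j$, we have $|V_j|_S\le n/2^j$ for all
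$j\le J$. So every call of the stage ends finished, and $|V_J|_S<\theta$. The points
that are active at the end of call $j$ are exactly those of $V_j\setminus V_{j+1}$. A
set $f\in F$ that misses $U$ at the end of the stage therefore has fewer than $\theta$
records in each of
\[
  V_0\setminus V_1,\ \dots,\ V_{J-1}\setminus V_J,\ V_J .
\]
These regions partition $X$, so $|f|_S<L\theta=n/2^{i+1}$. This proves the claim, and
after the last stage the bound is at most $\alpha n$.
\end{proof}

The two results stated in the introduction follow quickly.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F=\{q\triangle q':q,q'\in Q\}$, which contains $\emptyset$. By
Fact~\ref{fact:experts} applied to pairs of rules, the members of $F$ reach at most
$\binom{10d}{\le d}^2\le(10e)^{2d}<2^{10d}$ leaves of a tree of depth $10d$. So
$\Ldim(F)<10d$. Any $5v$ members of $F$ are built from $10v$ members of $Q$, so they
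cut $X$ into at most $(10e)^v<2^{5v}$ cells. So $F$ has dual VC dimension below $5v$.

Apply Theorem~\ref{thm:net} to $F$. Let $Q'$ contain one query for each trace of $Q$
on $U$, and let $\pi(q)$ be the member of $Q'$ with the same trace as $q$. This is
post-processing, and $|Q'|\le(|U|+1)^w$. The set $q\triangle\pi(q)$ misses $U$, so with
probability at least $1-\beta$ all of these sets contain at most $\alpha n$ records.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:release}]
Split each of $\alpha,\beta,\eps,\delta$ evenly between two steps. First apply
Theorem~\ref{thm:main}, which gives $\log|Q'|=O(w\ell)$. Then replace each record by
its cell in the partition of $X$ induced by $Q'$. The logarithm of the number of cells
is $O(vw\ell)$. By Fact~\ref{fact:pmw}, we can release $Q'$ from
$O(w^{3/2}\sqrt v\,\ell^2/(\eps\alpha^2))$ records. Answer each $q\in Q$ with the
estimate for $\pi(q)$.
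\end{proof}

\paragraph{Handling Infinite Classes.}
We still owe the proof of Lemma~\ref{lem:proxy}. Consider first the class of all
singletons. Any finite list of singletons leaves out most of them, and which ones are
listed will depend on $A$. But the singletons accumulate at the empty set, which we can
list with a much larger weight. The choice of the list then hardly matters. In general
we assign ranks to sets, and we charge every set left off the list to a set of higher
rank.

\begin{proof}[Proof of Lemma~\ref{lem:proxy}]
Let $k=N+d$ and $s=N+dk$, so that $\Lambda=(s+1)(2+1/\gamma)$. For $0\le r\le d$,
define
\[
  \mathcal L_r=\bigl\{f\subseteq X:\ \Ldim(F[f,D])\ge r
  \text{ for all }D\subseteq X\text{ with }|D|\le k-r\bigr\}.
\]
These classes do not depend on $A$. We have $F\subseteq\mathcal L_0$, and every member
of every $\mathcal L_r$ is $N$-consistent.

\emph{Ranks add.} Let $B\subseteq\mathcal L_r$ be a class whose members all agree with
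a set $f$ on $D$. We claim that
\begin{equation}\label{eq:lift}
  \Ldim(B)\ge i\ \text{ and }\ |D|+i\le k-r
  \quad\Longrightarrow\quad \Ldim(F[f,D])\ge r+i .
\end{equation}
Take a complete tree of depth $i$ whose leaves are all reached by $B$. For a given
leaf, let $g\in B$ reach it, and let $D'$ be the set of points on its path. The members
of $F[f,D]$ that reach this leaf form the class $F[g,D\cup D']$. This class has
Littlestone dimension at least $r$, because $g\in\mathcal L_r$. Attaching a tree of
depth $r$ at every leaf proves~\eqref{eq:lift}. Taking $D=\emptyset$ and $i=d-r+1$
shows that $\Ldim(\mathcal L_r)\le d-r$.

\emph{The decomposition.} Let $B$ be a nonempty class of finite Littlestone dimension.
For each point $x$, at most one of the two classes $\{g\in B:g(x)=b\}$ has the same
dimension as $B$. The \emph{center} $f_B$ takes this value $b$ at $x$ if it exists,
and takes the value $0$ otherwise. So the members of $B$ that disagree with $f_B$ at a
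given point form a class of smaller dimension. Following~\cite{GGKM21}, call $B$
\emph{irreducible} if, for every $D$ with $|D|\le k$, the members of $B$ that agree
with $f_B$ on $D$ form a class of dimension $\Ldim(B)$. A class of dimension zero has
one member and is irreducible.

For each $A$ and $r$ we build a decision tree $T(A,r)$. It begins by asking about every
point of $A$. Now consider a current leaf, and let $B$ be the class of members of
$\mathcal L_r$ that reach it. If $B$ is nonempty and not irreducible, take a set $D$
that witnesses this. Ask about the points of $D$ in order, stopping at the first
disagreement with $f_B$. Each resulting class has smaller dimension than $B$. Repeat
until every nonempty leaf class is irreducible. The final depth is at most $N+dk=s$.

Let $B$ be a nonempty leaf class of $T(A,r)$, of dimension $i\le d-r$. All its members
agree on the points of the path to the leaf, and $f_B$ takes their common values there.
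So $f_B$ reaches that leaf. For $|D|\le k-r-i$, irreducibility and~\eqref{eq:lift} give
$\Ldim(F[f_B,D])\ge r+i$. Hence
\begin{equation}\label{eq:center}
  f_B\in\mathcal L_{r+i}.
\end{equation}
Let $K_r(A)$ be the union of the leaf classes of $T(A,r)$ of dimension zero, and let
$K(A)=\{(r,f):f\in K_r(A)\}$.

\emph{Counting.} Call a family of sets \emph{separated} if some decision tree of depth
at most $s$ sends its members to distinct leaves. Subfamilies of separated families are
separated, and every $K_r(A)$ is separated. By Fact~\ref{fact:experts}, a separated
subfamily of a class of dimension $i$ has at most $(s+1)^i$ members. Thus
$|K_r(A)|\le(s+1)^{d-r}$. Since $\Lambda\ge2(s+1)$, this proves (a).

Fix $A$ and a trace $\sigma\subseteq A$. From now on consider only sets $f$ with
$f\cap A=\sigma$. Let $t_r$ be the largest size of a separated family of such sets in
$\mathcal L_r$, and let $W_\sigma$ be the sum of $\Lambda^r$ over the tokens of $K(A)$
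with trace $\sigma$. Among the leaves of $T(A,r)$ with trace $\sigma$, consider those of
dimension $i\ge1$. Their centers have trace $\sigma$, are separated by $T(A,r)$, and
lie in $\mathcal L_{r+i}$ by~\eqref{eq:center}. So there are at most $t_{r+i}$ such
leaves. It follows that every separated family $Y\subseteq\mathcal L_r$ with trace
$\sigma$ satisfies
\begin{equation}\label{eq:lost}
  |Y\setminus K_r(A)|\ \le\ e_r:=\sum_{i=1}^{d-r}(s+1)^i\,t_{r+i}.
\end{equation}
Put $\Phi=\sum_r\Lambda^rt_r$, $\Delta=\sum_r\Lambda^re_r$ and
$\rho=(s+1)/\Lambda=\gamma/(1+2\gamma)$. Summing a geometric series gives
$\Delta\le\rho\Phi/(1-\rho)$. Applying~\eqref{eq:lost} to families of size $t_r$ gives
$\Phi\le W_\sigma+\Delta$. Therefore
\[
  \Delta\le\frac{\rho}{1-2\rho}\,W_\sigma=\gamma W_\sigma
  \qquad\text{and}\qquad \Phi\le(1+\gamma)W_\sigma .
\]
If some member of $F$ has trace $\sigma$, then $t_0\ge1$ and so $W_\sigma>0$. This
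completes the proof of (b). Finally, apply~\eqref{eq:lost} to the members of $K_r(A')$
with trace $\sigma$. It shows that the tokens of $K(A')\setminus K(A)$ with trace
$\sigma$ have total weight at most $\Delta\le\gamma W_\sigma$. Multiplying by the value
of $\phi$ on this trace and summing over $\sigma$ proves (c).
\end{proof}

\section{A Lower Bound for Every Class}

We now show that the factor $\sqrt v/(\eps\alpha)$ in Theorem~\ref{thm:main} is needed
to release any class. A class of dual VC dimension $v$ contains $v$ one-way marginals,
so this is the fingerprinting bound of~\cite{BUV14,DSSUV15,BSU17}. We include its proof
to fix the range of parameters. Call a class
\emph{$(n;\alpha,\eps,\delta,\beta)$-releasable} if some $(\eps,\delta)$-DP algorithm,
on every dataset of $n$ records, answers all of its queries within $\alpha$ with
probability at least $1-\beta$.

\begin{theorem}\label{thm:lower}
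Let $\alpha,\beta\le1/24$, $\eps\le1$ and $\delta\le\min\{1/2,\eps/\sqrt v\}$. If a
class of dual VC dimension $v\ge1$ is $(n;\alpha,\eps,\delta,\beta)$-releasable, then
\[
  n\ \ge\ \frac{\sqrt v}{468\,\eps\alpha}.
\]
\end{theorem}
\begin{proof}
Choose queries $q_1,\dots,q_v$ and, for each $\sigma\in\{\pm1\}^v$, a point $x_\sigma$
that lies in $q_j$ exactly when $\sigma_j=1$. If $\alpha n<1/2$, the answer to $q_1$
distinguishes two neighboring datasets with probability $23/24$. This is impossible,
since $23/24>e/24+1/2$. So $b=\lceil24\alpha n\rceil$ satisfies $b\le26\alpha n$, and
also $b\le n$.

Draw $p$ uniformly from $[-1,1]^v$. Given $p$, draw independent vectors
$\sigma^1,\dots,\sigma^b\in\{\pm1\}^v$ with independent coordinates and mean $p$, and
let $\bar\sigma$ be their average. Run the algorithm on
$x_{\sigma^1},\dots,x_{\sigma^b}$ together with $n-b$ copies of $x_{(-1,\dots,-1)}$.
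Rescaling and clipping the answers gives $y\in[-1,1]^v$ with
\[
  \E|y_j-\bar\sigma_j|\le2\alpha n/b+2\beta\le1/6 .
\]
The function $g(p_j)=\E[y_j\mid p_j]$ is a polynomial. Differentiating it gives
$(1-p_j^2)g'(p_j)=\E[y_j\sum_i(\sigma^i_j-p_j)\mid p_j]$. Integrating by parts,
\[
  \E\Bigl[y_j\sum_i(\sigma_j^i-p_j)\Bigr]=2\,\E[p_jy_j]
  \ge2\,\E[p_j^2]-2\,\E|y_j-\bar\sigma_j|\ge\frac13 .
\]
So the variables $T_i=\langle y,\sigma^i-p\rangle$ satisfy $\sum_i\E T_i\ge v/3$.

Define $T_i'$ in the same way, but with $y$ computed after replacing the $i$-th record
by a fresh draw. Then $\E T_i'=0$ and $\E|T_i'|\le\sqrt v$, and both variables lie in
$[-2v,2v]$. Apply privacy to the events $\{T_i>t\}$ and $\{T_i<-t\}$ and integrate over
$t\in[0,2v]$. This gives $\E T_i\le(e^\eps-1)\sqrt v+4v\delta\le6\eps\sqrt v$. Hence
$b\ge\sqrt v/(18\eps)$, and the theorem follows from $b\le26\alpha n$.
\end{proof}

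The lower bound uses only $v$ queries, so it applies already to a small subfamily. The
cost of Theorem~\ref{thm:main} can therefore be compared with the cost of releasing
finite subfamilies.

\begin{corollary}\label{cor:transfer}
Let $\alpha,\beta,\eps,\delta$ be as in Theorem~\ref{thm:lower}. Suppose that for every
$n\ge n_1$, every subfamily of $Q$ with at most $(Cd\ell^5/\alpha)^w$ queries is
$(n;\alpha,\eps,\delta,\beta)$-releasable. Then $Q$ is
$(n;2\alpha,2\eps,2\delta,2\beta)$-releasable whenever
$n\ge468\,C\,d^{3/2}\ell^6\,n_1$.
\end{corollary}
\begin{proof}
Some subfamily of $v<2^{w+1}$ queries has dual VC dimension $v$. It is small enough for
the hypothesis to apply, so Theorem~\ref{thm:lower} gives
$n_1\ge\sqrt v/(468\eps\alpha)$. Thus $n$ meets the requirement of
Theorem~\ref{thm:main}. Run that algorithm, release $Q'$, and answer each $q$ with the
estimate for $\pi(q)$.
\end{proof}

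Three remarks are in order. First, the converse of Corollary~\ref{cor:transfer} is
immediate, because releasing $Q$ releases all of its subfamilies. Second, the corollary
makes no assumption about the mechanism for the subfamilies. Any improved bound for
finite families carries over to all Littlestone classes, with $\log|Q|$ replaced by
$O(w\ell)$ and at the cost of a factor $O(d^{3/2}\ell^6)$. Third, we can read off the
worst case in terms of $d$ alone. Since $v<2^{d+1}$, Corollary~\ref{cor:release} needs
$2^{d/2}\operatorname{poly}(d)$ records when $\alpha,\beta,\eps$ are small constants and
$\delta=2^{-d}$. The class of $2^d$ one-way marginals has Littlestone dimension at most
$d$ and $v=2^d$, so it needs $\Omega(2^{d/2})$ records.

\section*{Declaration of AI Use}
An AI system derived the results and wrote this paper. The proofs have not been
refereed or machine-checked.

\appendix

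\section{Proof of the SVT Theorem}\label{sec:svt}

We bound a moment of the likelihood ratio, with a discount for each $\yes$ outcome. The
following lemma handles one step.

\begin{lemma}\label{lem:step}
Let $P\propto e^\xi P'$, where $|\xi|\le\eta$ and $\xi$ vanishes outside an event with
indicator $Y$. If $\kappa\ge1$ and $\kappa\eta\le1/2$, then
\[
  \E_{P}\left[(P/P')^{\kappa-1}e^{-\kappa^2\eta^2Y}\right]\le1 .
\]
\end{lemma}
\begin{proof}
The left-hand side equals
$\E_{P'}[e^{\kappa\xi-\kappa^2\eta^2Y}]/(\E_{P'}e^\xi)^\kappa$. We have
$e^{y-y^2}\le1+y$ for $|y|\le1/2$. Hence
$e^{\kappa\xi-\kappa^2\eta^2Y}\le1+\kappa\xi$ when $Y=1$, and both sides equal $1$ when
$Y=0$. The numerator is therefore at most
$1+\kappa\,\E_{P'}\xi\le e^{\kappa\E_{P'}\xi}$. By Jensen's inequality, this is at most
the denominator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:svt}]
Let $\kappa=1+2L/\eps_0\le3L/\eps_0$. Then $\kappa\eta\le\sqrt{L/c}\le1/2$ and
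$\kappa^2\eta^2c\le L$. Let $\Gamma$ be the ratio of the probabilities of the whole
sequence under $\mathcal P$ and under $\mathcal P'$. Apply Lemma~\ref{lem:step} to each
step, conditionally on its history. Since there are at most $c$ outcomes of $\yes$,
\[
  \E_{\mathcal P}\bigl[\Gamma^{\kappa-1}\bigr]\le e^{\kappa^2\eta^2c}\le e^L .
\]
By Markov's inequality,
$\mathcal P(\Gamma>e^{\eps_0})\le e^{L-(\kappa-1)\eps_0}=e^{-L}$. For every event $E$,
\[
  \mathcal P(E)\le\mathcal P\bigl(E\cap\{\Gamma\le e^{\eps_0}\}\bigr)+e^{-L}
  \le e^{\eps_0}\mathcal P'(E)+e^{-L}.
\]
Replacing $\xi_h$ by $-\xi_h$ exchanges the two processes and preserves the hypotheses.
\end{proof}

\end{document}
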